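\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\sco}{scol}
\DeclareMathOperator{\wc}{wcol}
\newcommand{\NN}{\mathbb{N}}

\title{A Short Proof of the Uniform Ordering Theorem\\
  for Generalized Coloring Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent
  Van den Heuvel and Kierstead proved that every graph $G$ has one vertex
  ordering $\sigma^*$ with
  $\sco_r(G,\sigma^*)\le(2^r+1)(\sco_{2r}(G))^{4r}$ for all $r$. We give a
  proof that consists of one averaging step and one observation about
  paths. It yields the stronger bound
  $\wc_r(G,\sigma^*)\le2^r(\wc_r(G))^2$, in which the distance is no longer
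  doubled. An example shows that the exponent $2$ is best possible.
\end{abstract}

\section{Introduction and Main Results}

\subsection{Coloring Numbers}

Let $G=(V,E)$ be a finite simple graph with $V\ne\varnothing$, let $\sigma$
be a total ordering of $V$, and let $r\ge0$ be an integer. For $x\in V$, the
set $W_r[G,\sigma,x]$ consists of the vertices $y$ for which there is an
$x,y$-path of length at most $r$ whose $\sigma$-smallest vertex is $y$. The
subset $S_r[G,\sigma,x]$ consists of those $y$ for which this path can be
chosen so that no vertex on it other than $y$ precedes $x$. Both sets contain
$x$. Put
\[\wc_r(G,\sigma)=\max_{x\in V}\bigl|W_r[G,\sigma,x]\bigr|
  \quad\text{and}\quad
  \sco_r(G,\sigma)=\max_{x\in V}\bigl|S_r[G,\sigma,x]\bigr|.\]
Minimizing over $\sigma$ gives the \emph{weak} and \emph{strong $r$-coloring
numbers} $\wc_r(G)$ and $\sco_r(G)$ of Kierstead and Yang~\cite{KY}. Both are
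non-decreasing in $r$. They equal $1$ for $r=0$, and the degeneracy of $G$
plus one for $r=1$. Zhu~\cite{Zhu} showed that a graph class has bounded
expansion exactly when, for each $r$, these numbers are bounded on the class.

The following standard inequality is the only earlier result that our proof
uses. We include its proof for completeness.

\begin{prop}[Kierstead \& Yang~\cite{KY}]\label{pro:KY}
  For every graph $G$ and every $r$ we have $\wc_r(G)\le(\sco_r(G))^r$.
\end{prop}

\begin{proof}
  Let $s=\sco_r(G)=\sco_r(G,\sigma)$. We show by induction on $j\le r$ that
  $|W_j[G,\sigma,x]|\le s^j$ for all $x$; the case $j=0$ is clear. Given
  $y\in W_j[G,\sigma,x]\setminus\{x\}$, follow a witnessing path from $x$ to
  its first vertex $z$ with $z<_\sigma x$. Then
  $z\in S_r[G,\sigma,x]\setminus\{x\}$ and $y\in W_{j-1}[G,\sigma,z]$. So
  $|W_j[G,\sigma,x]|\le1+(s-1)s^{j-1}\le s^j$.
\end{proof}

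\subsection{The Guiding Question}

The ordering that attains $\sco_r(G)$ depends on $r$. Dvo\v{r}\'ak asked
whether the graphs in a class with bounded expansion nevertheless have
orderings that serve all distances at once (see \cite[Problem~1.3]{HK}). The
answer is yes.

\begin{thm}[Van den Heuvel \& Kierstead {\cite[Theorem~1.4]{HK}}]
  \label{thm:HK}
  Every graph $G$ has an ordering $\sigma^*$ such that, for all $r\in\NN$,
  \[\sco_r(G,\sigma^*)\le(2^r+1)\cdot\bigl(\sco_{2r}(G)\bigr)^{4r}.\]
\end{thm}

\noindent
The original proof adapts a strategy from ordering games. A version of the
result, again with a bound in terms of distance $2r$, is in the lecture
notes~\cite[Chapter~2, Theorem~4.3]{PPS}. Siebertz~\cite[Section~3.3]{Sie}
gave a simpler proof that uniform orderings exist, by way of admissibility.
Our question is how little is needed to obtain Theorem~\ref{thm:HK} with its
stated bound.

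\subsection{Results}

It turns out that the usual greedy construction of a degeneracy ordering is
enough, and that it proves more.

\begin{thm}\label{thm:main}
  Every graph $G$ has an ordering $\sigma^*$ such that, for all $r\in\NN$,
  \[\sco_r(G,\sigma^*)\le\wc_r(G,\sigma^*)\le
    2^r\bigl(\wc_r(G)\bigr)^2\le2^r\bigl(\sco_r(G)\bigr)^{2r}.\]
\end{thm}

\noindent
Since $1\le\sco_r(G)\le\sco_{2r}(G)$, Theorem~\ref{thm:HK} follows at once.
The same argument handles several graphs on one vertex set.

\begin{thm}\label{thm:several}
  Let $G_1,\ldots,G_k$ be graphs with vertex set $V$, let
  $r_1,\ldots,r_k,a_1,\ldots,a_k\in\NN$, and put $A=a_1+\cdots+a_k$. Then $V$
  has an ordering $\sigma^*$ such that, for all $i\in[k]$,
  \[\wc_{r_i}(G_i,\sigma^*)\le
    \frac{A}{a_i}\bigl(\wc_{r_i}(G_i)\bigr)^2.\]
\end{thm}

\noindent
This strengthens \cite[Theorem~4.1]{HK}, where $\sco_{r_i}(G_i,\sigma^*)$ is
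bounded by $\frac{A}{a_i}(\wc_{2r_i}(G_i))^2+\wc_{2r_i}(G_i)$. Taking all
$a_i=1$ gives \cite[Theorem~1.7]{HK}.

Section~\ref{sec:example} shows that the square in Theorem~\ref{thm:main} is
needed, and Section~\ref{sec:sources} compares our argument with earlier
ones. The proofs of both theorems are in Section~\ref{sec:proof}, which does
not depend on those two sections. We close with remarks on algorithms and on
what remains open.

\subsection{Terminology and Notation}

We write $\NN=\{1,2,\ldots\}$ and $[k]=\{1,\ldots,k\}$. Path lengths count
edges, and $aPb$ is the part of a path $P$ between its vertices $a$ and $b$.
For vertex sets, $S<_\sigma T$ says that all of $S$ precedes all of $T$ in
$\sigma$.

\section{An Example}\label{sec:example}

Van den Heuvel and Kierstead \cite[Example~2.1]{HK} showed that for strong
coloring numbers, serving two distances can force a loss with exponent
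$\frac12(1+\sqrt5)$. For weak coloring numbers the loss can be quadratic.

\begin{example}\label{exa:square}
  For all $t,n\in\NN$ there is a graph $G$ with $\wc_1(G)\le3$ and
  $\wc_5(G)\le2(t+1)n$, such that every ordering $\sigma$ of $G$ satisfies
  $\wc_1(G,\sigma)>t$ or $\wc_5(G,\sigma)\ge n^2$.
\end{example}

\begin{proof}
  We start with disjoint \emph{blocks} $B_1,\ldots,B_n$. To form $B_j$, take
  $n$ disjoint stars $K_{1,t}$, with set of centers $Q_j$ and set of leaves
  $M_j$, and join each vertex of $M_j$ to each vertex of $Q_j$ by a new path
  of length $2$. Next, for each
  $(p_1,\ldots,p_n)\in M_1\times\cdots\times M_n$, add $n^3$ \emph{spiders}.
  Each has a new vertex, its \emph{head}, joined to every $p_j$ by a new path
  of length $3$, its \emph{$j$-th leg}. The $2n+1$ new vertices of a spider
  form its \emph{body}. Distinct blocks are at distance at least $6$. Put
  $M=\bigcup_jM_j$, $Q=\bigcup_jQ_j$ and $Y=V(G)\setminus(M\cup Q)$.

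  Listing $Q$, then $M$, then the heads, and then the remaining vertices
  (which have degree $2$) shows that $\wc_1(G)\le3$.

  \begin{claim}
    If $M<_\sigma Q<_\sigma Y$, then $\wc_5(G,\sigma)\le2(t+1)n$.
  \end{claim}

  \begin{proof}
    If $x\in V(B_j)$, then $W_5[G,\sigma,x]\subseteq M_j\cup Q_j\cup\{x\}$,
    a set of size at most $(t+1)n+1$.

    Now let $x$ be a body vertex on the $j$-th leg of a spider attached to
    $p_1,\ldots,p_n$. A path witnessing $y\in W_5[G,\sigma,x]$ either stays
    in the body or first leaves it at some $p_i$. In the latter case
    $y\le_\sigma p_i$, so $y\in M$, and hence $y\in M_i$. If moreover
    $i\ne j$, then the path needs at least three edges to reach $p_i$. So $y$
    is within distance $2$ of $p_i$, and is a leaf of the same star. Thus
    $|W_5[G,\sigma,x]|\le(2n+1)+tn+(n-1)t\le2(t+1)n$.
  \end{proof}

  \begin{claim}
    No ordering $\sigma$ has both $\wc_1(G,\sigma)\le t$ and
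    $\wc_5(G,\sigma)<n^2$.
  \end{claim}

  \begin{proof}
    Suppose $\sigma$ has both properties, and let $p_j$ be the
    $\sigma$-largest vertex of $M_j\cup Q_j$. No vertex has $t$ earlier
    neighbors, so $p_j\in M_j$. Consider the $n^3$ spiders attached to
    $(p_1,\ldots,p_n)$. The smallest vertex of a $j$-th leg lies in
    $W_5[G,\sigma,p_j]$, so for each $j$ it differs from $p_j$ in fewer than
    $n^2$ of these spiders. Hence there is a spider, with head $v$ say, in
    which $p_j$ is the smallest vertex of the $j$-th leg for every $j$.

    For $j\in[n]$ and $q\in Q_j$, extend the $j$-th leg by the added path of
    length $2$ from $p_j$ to $q$. As $q<_\sigma p_j$, the smallest vertex of
    the resulting $v,q$-path is one of its last two. This gives $n^2$
    distinct vertices in $W_5[G,\sigma,v]$, a contradiction.
  \end{proof}

  \noindent
  The two claims complete the proof.
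\end{proof}

\noindent
Suppose that, for some $g:\NN\to\NN$ and $\alpha>0$, every graph $G$ has an
ordering $\sigma$ with $\wc_r(G,\sigma)\le g(r)(\wc_r(G))^\alpha$ for all $r$.
With $t=\lceil3^\alpha g(1)\rceil$, the example gives
$n^2\le g(5)(2(t+1)n)^\alpha$ for all $n$. So $\alpha\ge2$.

\section{Sources of the Proof}\label{sec:sources}

Our framework comes from \cite{HK}: fix a good ordering for each distance,
assign weights to the distances, and classify a path by its smallest vertex
in the fixed ordering. Claim~\ref{cl:order} below is the counterpart of
Claim~5 in that paper. There the new ordering is grown from its first vertex,
by a procedure that moves through auxiliary graphs and keeps a vector of
counters at every vertex. The analysis needs the strong $2$-coloring numbers
of the auxiliary graphs, which is where the distance doubles, and it ends
with a count in three cases.

Siebertz~\cite{Sie} grows the ordering from its last vertex, each time
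finding an unplaced vertex that is acceptable for all distances. We do the
same. His criterion is the maximum number of short paths from the vertex to
other unplaced vertices that are disjoint apart from their common end. This
requires a separate argument that most vertices have few such paths. The
outcome is a bound on the $r$-admissibility, and converting it to a bound on
the coloring numbers raises it to the $r$-th power.

Our last step is the count by which Grohe, Kreutzer and Siebertz
\cite[Lemma~6.7]{GKS} show, for a single $r$, that a transitive fraternal
$r$-augmentation with maximum in-degree $d$ gives $\wc_r(G)\le2(d+1)^2$.

What we add is the observation that the greedy choice can be made directly on
the weak reachability relations of the fixed orderings. These relations do
not change as vertices are placed, and they are sparse on every vertex subset
by definition. So no strategy, path packing or density estimate is needed.

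\section{The Main Theorem}\label{sec:proof}

Both of our theorems are special cases of the following statement.

\begin{thm}\label{thm:tech}
  Let $I$ be a finite or countable set. For each $i\in I$, let $G_i$ be a
  graph with vertex set $V$, let $\sigma_i$ be an ordering of $V$, and let
  $r_i\in\NN$ and $\lambda_i>0$. If $\sum_{i\in I}\lambda_i\le1$, then $V$
  has an ordering $\sigma^*$ such that, for all $i\in I$,
  \[\wc_{r_i}(G_i,\sigma^*)\le
    \frac{1}{\lambda_i}\bigl(\wc_{r_i}(G_i,\sigma_i)\bigr)^2.\]
\end{thm}

\begin{proof}
  Write $W_i(v)=W_{r_i}[G_i,\sigma_i,v]$ and $w_i=\max_{v\in V}|W_i(v)|$.

  \begin{claim}\label{cl:order}
    There is an ordering $\sigma^*$ of $V$ such that, for all $i\in I$ and
    $p\in V$, the set
    \[D_i(p)=\{u\in V\mid u\le_{\sigma^*}p\text{ and }p\in W_i(u)\}\]
    has at most $w_i/\lambda_i$ elements.
  \end{claim}

  \begin{proof}
    We fill the positions of $\sigma^*$ from last to first. Let
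    $U\ne\varnothing$ be the set of unplaced vertices, and for $p\in U$ put
    $d_i(p)=|\{u\in U\mid p\in W_i(u)\}|$. Each $u\in U$ is counted for at
    most $w_i$ vertices $p$, so the average of $d_i(p)$ over $p\in U$ is at
    most $w_i$. Therefore the average of
    \begin{equation}\label{eq:score}
      \sum_{i\in I}\frac{\lambda_i\,d_i(p)}{w_i}
    \end{equation}
    is at most $\sum_{i\in I}\lambda_i\le1$. Choose $p\in U$ for which
    \eqref{eq:score} is at most $1$, and put it in the last free position.
    Then $U=\{u\mid u\le_{\sigma^*}p\}$, and so
    $|D_i(p)|=d_i(p)\le w_i/\lambda_i$ for every $i$.
  \end{proof}

  \noindent
  Let $u\in W_{r_i}[G_i,\sigma^*,v]$ be witnessed by a path $P$, and let $p$
  be the $\sigma_i$-smallest vertex of $P$. The subpaths $vPp$ and $uPp$ show
  that $p\in W_i(v)$ and $p\in W_i(u)$. Also $u\le_{\sigma^*}p$, because $u$
  is the $\sigma^*$-smallest vertex of $P$. Hence
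  \[W_{r_i}[G_i,\sigma^*,v]\subseteq\bigcup_{p\in W_i(v)}D_i(p),\]
  and this union has at most $w_i\cdot w_i/\lambda_i$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Apply Theorem~\ref{thm:tech} with $I=\NN$, $G_i=G$, $r_i=i$ and
  $\lambda_i=2^{-i}$, where $\sigma_i$ attains $\wc_i(G)$. This gives the
  middle inequality. The first holds because
  $S_r[G,\sigma^*,x]\subseteq W_r[G,\sigma^*,x]$, and the last is
  Proposition~\ref{pro:KY}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
  Apply Theorem~\ref{thm:tech} with $I=[k]$ and $\lambda_i=a_i/A$, where
  $\sigma_i$ attains $\wc_{r_i}(G_i)$.
\end{proof}

\noindent
Other weights give factors that grow more slowly than $2^r$. The second
choice below strengthens \cite[Corollary~4.2]{HK}.

\begin{cor}\label{cor:weights}
  Theorem~\ref{thm:main} remains true if $2^r$ is replaced by $r(r+1)$, or by
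  $(1+\epsilon)^r/\epsilon$ for any fixed $\epsilon>0$.
\end{cor}

\begin{proof}
  Use $\lambda_i=1/(i(i+1))$ or $\lambda_i=\epsilon(1+\epsilon)^{-i}$. Both
  sequences sum to $1$.
\end{proof}

\section{Algorithmic Aspects}

Let $G$ have $n$ vertices, and take $\lambda_r=2^{-r}$. Only the distances
$r\le n$ matter, since for larger $r$ the bound exceeds $n$. Given
$\sigma_1,\ldots,\sigma_n$, the set of all $u$ with $p\in W_r[G,\sigma_r,u]$
is found by a breadth-first search of depth $r$ from $p$ among the vertices
not preceding $p$ in $\sigma_r$. Repeatedly placing a vertex that minimizes
\eqref{eq:score} then produces $\sigma^*$ in polynomial time.

The orderings in Theorem~\ref{thm:tech} need not be optimal. As in
\cite[Section~5]{HK}, one can obtain them from an algorithm of
Dvo\v{r}\'ak~\cite{Dv}. In time polynomial in $r$ and $n$, it finds an
ordering $\sigma_r$ for which $\wc_r(G,\sigma_r)$ is bounded by a function of
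$r$ and $\sco_r(G)$. So \cite[Theorem~5.2]{HK}, the polynomial-time version
of Theorem~\ref{thm:HK}, also holds with $\sco_r(G)$ in place of
$\sco_{2r}(G)$.

\section{Discussion}

Suppose that $\sco_r(G)\le c(r)$ for all $r$. At the end of \cite{HK} it is
suggested, by analogy with game coloring numbers, that a uniform bound
$c^*(r)$ at distance $r$ might not be obtainable from $c(2r-1)$.
Theorem~\ref{thm:main} shows that $c(r)$ already suffices, since one can take
$c^*(r)=2^rc(r)^{2r}$.

For weak coloring numbers, Theorem~\ref{thm:main} and
Example~\ref{exa:square} show that the right exponent is $2$. For strong
coloring numbers our exponent is $2r$, because of Proposition~\ref{pro:KY}.
A recent preprint \cite[Section~5]{SM} obtains a fixed exponent at the price
of a larger distance: it gives one ordering $\sigma$ with
$\sco_r(G,\sigma)\le C(r\cdot\sco_{4r-3}(G))^6$ for all $r$, where $C$ is a
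constant. We do not know whether there is a uniform bound that is polynomial
in $r$ and $\sco_r(G)$.

\end{document}
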